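\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\rd}{\mathrm d}
\newcommand{\sH}{\mathcal H}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\DeclareMathOperator{\Met}{\mathbf{Met}}
\DeclareMathOperator{\Lag}{\mathbf{Lag}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
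\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Harmonic multi-valued $1$--forms without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Rzemieniecki and Walpuski proved that a harmonic multi-valued $1$--form with smooth graph deforms with the metric and the periods, provided the projection of the graph has corank at most two. This article determines how far that hypothesis can be relaxed. Corank three never occurs, so the hypothesis is superfluous in dimension three. In every dimension $d\geq4$ there is an example of corank four which admits no deformation along a certain path of metrics, whatever the periods. The uniqueness half of the theorem holds with no hypothesis on the corank, and the whole theorem holds for a class of sums in which every even corank occurs.
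\end{abstract}

\maketitle

\section{Introduction}

Multi-valued harmonic $1$--forms arise as limits in gauge theory \cite{Taubes} and as infinitesimal deformations of multiply covered special Lagrangians \cite{He}. In both settings one needs to know whether they survive a change of the metric. For two-valued forms which vanish to order exactly $\frac12$ along a smooth branching locus, this was proved by Donaldson \cite{Donaldson}. Sun \cite{Sun} has since found a proof in Banach spaces, and He and Salm \cite{HeSalm} have studied higher orders of vanishing.

The most general result is due to He, Rzemieniecki and Walpuski \cite{HRW}. It allows any multiplicity and asks for two things: the graph is a smooth immersed submanifold of the cotangent bundle, and its projection to the base has corank at most two. The second condition, \emph{non-degeneracy}, cannot be removed from their argument, since the symbol of the linearised operator vanishes wherever it fails. This article settles whether it can be removed from their theorem.

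\medskip

Throughout, $X$ is a closed connected oriented manifold of dimension $d\geq2$, and $\Met(X)$ is its space of Riemannian metrics. The cotangent bundle $\pi\colon T^*X\to X$ carries the tautological form $\lambda$ and the symplectic form $\omega=\rd\lambda$. A metric $g$ determines the $(d-1)$--form $\Lambda_g$, whose value at $\xi$ is $\pi^*({*_g}\xi)$, and the $d$--form $\Omega_g=\rd\Lambda_g$. Denote by $\Lag(X)$ the tame Fr\'echet orbifold of Lagrangian immersions $\iota\colon L\to T^*X$ of non-empty closed $d$--manifolds, up to reparametrisation \cite[\S2]{HRW}.

\begin{definition}
An element $[\iota]\in\Lag(X)$ is a \emph{harmonic multi-valued $1$--form} with respect to $g$ if $\iota^*\Omega_g=0$. Set
\[
\sH(X):=\{(g,[\iota])\in\Met(X)\times\Lag(X):\iota^*\Omega_g=0\}.
\]
The \emph{projection} of $\iota$ is $\varpi:=\pi\circ\iota$, its \emph{corank} at $p\in L$ is $\dim\ker T_p\varpi$, and its \emph{periods} are the class $[\iota^*\lambda]\in H^1(L;\R)$.
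\end{definition}

\begin{definition}
A point of $\sH(X)$ is \emph{unobstructed} if, in a neighbourhood of it, $\sH(X)$ is a tame Fr\'echet suborbifold, $\mathrm{pr}_1\colon\sH(X)\to\Met(X)$ is a submersion, and the derivative of the periods identifies the vertical tangent spaces with $H^1(L;\R)$.
\end{definition}

In these terms, \cite[Theorem 1.3]{HRW} states that \emph{$(g,[\iota])\in\sH(X)$ is unobstructed if its corank is everywhere at most two.}

\begin{theorem}\label{Thm_Main}
The following hold:
\begin{enumerate}
\item If the corank of $(g,[\iota])\in\sH(X)$ is everywhere at most three, then it is unobstructed. In particular, if $d\leq3$, then every point of $\sH(X)$ is unobstructed.
\item For every $d\geq4$ there are a $d$--manifold $X$, a point $(g,[\iota])\in\sH(X)$ of corank everywhere at most four, a neighbourhood $\mathcal V\subseteq\Lag(X)$ of $[\iota]$, and a smooth path of metrics $(g_s)$ with $g_0=g$, such that for $s\neq0$ no element of $\mathcal V$ is harmonic with respect to $g_s$.
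\end{enumerate}
\end{theorem}

Both the bound on the corank and the bound on the dimension in (1) are therefore optimal. In (2) the map $\mathrm{pr}_1$ is not even open.

The reason for (1) is that corank three does not occur. This is part of the next result, which also shows that only existence can fail.

\begin{theorem}\label{Thm_Unconditional}
For every $(g,[\iota])\in\sH(X)$ the following hold:
\begin{enumerate}
\item The fibres of $\varpi$ are finite, and the corank is nowhere equal to $1$ or $3$.
\item Near $(g,[\iota])$, a point of $\sH(X)$ is determined by its metric and its periods.
\end{enumerate}
\end{theorem}

Existence does hold for a natural class of forms of large corank. Let $(g,[\iota_i\colon L_i\to T^*X])\in\sH(X)$, $i=1,\dots,n$, have corank at most two, and suppose that $\varpi_1\times\dots\times\varpi_n$ is transverse to the diagonal of $X^n$. Their \emph{transverse sum} is
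\[
\iota:=\sum_{i=1}^n\iota_i\circ q_i\colon L:=L_1\times_X\dots\times_XL_n\to T^*X,
\]
where $q_i\colon L\to L_i$ are the projections.

\begin{theorem}\label{Thm_Sums}
A transverse sum is a harmonic multi-valued $1$--form, and its corank is the sum of the coranks of the summands. If $H^1(L;\R)=\sum_iq_i^*H^1(L_i;\R)$, then it is unobstructed.
\end{theorem}

\begin{remark}
Take compact Riemann surfaces $\Sigma_1,\dots,\Sigma_n$ of genus at least two with conformal metrics, and on each a holomorphic quadratic differential with simple zeros. The product of the spectral curves is a transverse sum on $\Sigma_1\times\dots\times\Sigma_n$ whose corank reaches $d=2n$. By the K\"unneth formula it is unobstructed. The condition on $H^1$ cannot be omitted from Theorem \ref{Thm_Sums}; see Remark \ref{Rmk_Sum}.
\end{remark}

\begin{remark}
By Theorem \ref{Thm_Unconditional}(1), the results of \cite[\S1]{HRW} on branched covers of special Lagrangians hold in Calabi--Yau $3$--folds without the non-degeneracy hypothesis.
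\end{remark}

\begin{remark}
Smoothness of the graph is assumed throughout. Theorem \ref{Thm_Main}(2) does not exclude deformations with singular graph, and no characterisation of all unobstructed points of corank at least four is claimed.
\end{remark}

The proofs start from the fact that the Dirichlet integrand of a closed and co-closed form is a null Lagrangian, which makes Almgren's H\"older estimate \cite{Almgren,DS11} available. This principle is not claimed to be new: compare Spadaro's treatment of complex varieties \cite{Spadaro} and the use of null Lagrangians in \cite{DFS}. On Euclidean domains, H\"older estimates have recently been proved by Stanbury \cite{Stanbury} for derivatives of multi-valued $C^1$ harmonic functions, and by Lee \cite{Lee} for all Dir-stationary maps. Here the estimate shows that $\varpi$ degenerates only to finite order. Corank three then becomes a question about formal solutions of $\sigma_2(D^2S)=0$ in three variables. Uniqueness follows from an energy estimate and interpolation, and uniqueness in a quantitative form turns an infinitesimal obstruction into Theorem \ref{Thm_Main}(2).

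\section{The structure of the projection map}

Fix $(g,[\iota])\in\sH(X)$ and an auxiliary metric on $L$. Denote by $\Reg\subseteq L$ the set where $T\varpi$ is invertible, and set $\Ram:=L\setminus\Reg$ and $\Br:=\varpi(\Ram)$. Near a point of $\Reg$, $\iota$ is the graph of an ordinary harmonic $1$--form. Two pointwise facts from \cite[\S3]{HRW} hold in any corank: the corank is never $1$, and on $\Reg$ the energy density $|\nabla\alpha|^2\,\varpi^*\vol_g$ of the local branches $\alpha$ is the pullback of a smooth $d$--form on $T^*X$.

\begin{prop}\label{Prop_Structure}
There is a $\beta\in(0,1)$ such that the following hold:
\begin{enumerate}
\item For every $p\in L$ and all $q$ near $p$, $\dist(q,p)\lesssim\dist(\varpi(q),\varpi(p))^\beta$. In particular, the fibres of $\varpi$ are finite.
\item $\varpi^*\vol_g$ has no zero of infinite order. In particular, $\Reg$ is dense.
\item If $U\subseteq L$ is open and connected, then so is $U\cap\Reg$. In particular, $L$ has an orientation for which $\varpi^*\vol_g\geq0$.
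\end{enumerate}
\end{prop}

The proof uses the following facts about maps $u\in W^{1,2}(B_r,\Sym^k\R^d)$ on a ball $B_r\subseteq\R^d$ and their Dirichlet energy $\Dir$.
\begin{enumerate}
\item[(A1)] There is a $c_*=c_*(d,k)>0$ with $(d-2)c_*<1$ such that, if the trace of $u$ is in $W^{1,2}(\partial B_r)$, then some $v$ with the same trace has $\Dir(v,B_r)\leq c_*r\Dir(u,\partial B_r)$ \cite[Theorem 0.8, Proposition 3.10]{DS11}.
\item[(A2)] If $\Dir(u,B_\rho(x))\lesssim\rho^{d-2+2\beta}$ uniformly in $x$ and $\rho$, then $u$ is locally $C^{0,\beta}$ \cite[Proposition 2.14]{DS11}.
\item[(A3)] As $K\to\infty$, $u$ is the $L^2$ limit of maps with Lipschitz constant $O(K)$ which agree with $u$ outside a set of measure $o(K^{-2})$ \cite[Proposition 4.4]{DS11}.
\item[(A4)] The graph of a Lipschitz map is a current with no boundary over the open ball \cite[Theorem 2.1]{DS15}.
\end{enumerate}
For a $d\times d$ matrix $A$ set $N(A):=\tr(A^2)-(\tr A)^2$. Then $N(A)\leq|A|^2$.

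\begin{lemma}\label{Lem_Null}
If $u,v\in W^{1,2}(B_r,\Sym^k\R^d)$ agree outside a compact subset of $B_r$, then $\int\sum_iN(Du_i)=\int\sum_iN(Dv_i)$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(B_r)$,
\[
\int\phi\sum_iN(Du_i)=-\int\sum_i\langle\nabla\phi,(Du_i)u_i-(\tr Du_i)u_i\rangle.
\]
Indeed, the flux of $(Du)u-(\tr Du)u$ is the pullback of a fixed $(d-1)$--form on $\R^d\times\R^d$ by the graph of $u$, and its divergence is $N(Du)$. The identity therefore holds for Lipschitz maps by (A4), and in general by (A3). Choose $\phi=1$ near the set where $u\neq v$ and subtract.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_Structure}]
The proof has five steps.

\step{1}{Every component of $L$ meets $\Reg$.}
Let $p$ maximise $|\iota|_g^2$ on the component. In canonical coordinates $(x,\xi)$ near $\iota(p)$, subtract from $|\xi|_g^2$ a small positive multiple of the squared Euclidean distance to $\iota(p)$. The resulting function $\Psi$ is strictly convex on the fibres of $\pi$, and $\Psi\circ\iota$ has a non-degenerate maximum at $p$. Every $q$ close to $p$ is then a local maximum of $(\Psi+\ell)\circ\iota$ for some linear function $\ell$.

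Choose such a $q$ near which $T\varpi$ has constant rank. Since $\iota$ is Lagrangian, $T\iota(\ker T\varpi)$ is the annihilator of $\im T\varpi$. Hence the fibre of $\varpi$ through $q$ is locally mapped onto an open piece of an affine subspace. Strict convexity forces this subspace to be a point, so $q\in\Reg$.

\step{2}{$\iota$ defines a $W^{1,2}$ multi-valued form.}
On $\Ram$ the rank of $T\varpi$ is at most $d-2$. By the Sard--Federer theorem \cite[3.4.3]{Federer}, the compact set $\Br$ has zero $(d-1)$--dimensional Hausdorff measure. It therefore has topological dimension at most $d-2$ and separates no connected open set \cite[Chapters IV, VII]{HW}. Over $X\setminus\Br$ the map $\varpi$ is thus a covering of a constant degree $k\geq1$, and $\iota$ defines a bounded $k$--valued $1$--form $\alpha$ of finite energy. In any chart, almost every line parallel to a coordinate axis misses $\Br$. As in \cite[Appendix A]{HRW}, this implies $\alpha\in W^{1,2}$.

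\step{3}{$\alpha$ is H\"older continuous.}
In normal coordinates centred at any point, $\alpha$ is a map $u$ to $\Sym^k\R^d$. Its branches have $Du_i$ symmetric and $|\tr Du_i|\lesssim r(1+|Du_i|)$ on $B_r$. Set $E(r):=\Dir(u,B_r)$. For almost every small $r$, replace $u$ on $B_r$ by the map $v$ of (A1). By Lemma \ref{Lem_Null},
\[
(1-Cr^2)E(r)-Cr^{d+2}\leq\int_{B_r}\sum_iN(Du_i)=\int_{B_r}\sum_iN(Dv_i)\leq c_*rE'(r).
\]
Choose $\beta\in(0,1)$ with $(d-2+2\beta)c_*<1$. For small $r$ this gives $(r^{2-d-2\beta}E)'\geq-Cr^{3-2\beta}$. Hence $E(r)\lesssim r^{d-2+2\beta}$, uniformly in the centre. By (A2), $\alpha$ extends to a $C^{0,\beta}$ form on $X$.

\step{4}{Proof of \textup{(1)} and \textup{(2)}.}
Let $L'$ be the closure of $\Reg$. By continuity, $\iota(q)$ is one of the values of $\alpha(\varpi(q))$ for every $q\in L'$. Fix $p\in L'$. If $q\in L'$ is close to $p$, then $\iota(p)$ is the value of $\alpha(\varpi(p))$ nearest to $\iota(q)$. Since $\iota$ is an immersion, Step 3 gives the inequality in (1) for such $q$.

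Consequently, there is a $c>0$ such that, for small $r$, the ball $B'$ of radius $cr^{1/\beta}$ about $\varpi(p)$ misses $\varpi(L'\cap\partial B_r(p))$. The set $B_r(p)\cap\varpi^{-1}(B'\setminus\Br)$ is then open and closed in a covering of the connected set $B'\setminus\Br$. It is non-empty because $p\in L'$, so it maps onto $B'\setminus\Br$. Therefore
\[
\int_{B_r(p)}|\varpi^*\vol_g|\gtrsim r^{d/\beta},
\]
and $\varpi^*\vol_g$ does not vanish to infinite order at $p$. It does vanish to infinite order on the closure of the open set $L\setminus L'$. Hence $L'$ is open and closed, and $L'=L$ by Step 1.

\step{5}{Proof of \textup{(3)}.}
The map $\Ram\to\Br$ is closed and has finite fibres. By Hurewicz's theorem \cite[Theorem VI 7]{HW}, $\dim\Ram\leq\dim\Br\leq d-2$. So $\Ram$ separates no connected open set.
\end{proof}

\section{The absence of corank three}

This section proves Theorems \ref{Thm_Unconditional}(1) and \ref{Thm_Main}(1). They rest on two algebraic lemmas. For a symmetric $3\times3$ matrix $M$, denote its adjugate by $\adj M$, and set $\sigma_2(M):=\tr\adj M=\frac12((\tr M)^2-|M|^2)$.

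\begin{lemma}\label{Lem_Homogeneous}
Let $P$ be a real homogeneous polynomial on $\R^3$ of even degree $m\geq4$ with $\sigma_2(D^2P)=0$. Then $P$ is a multiple of the $m$--th power of a real linear form.
\end{lemma}

\begin{lemma}\label{Lem_Series}
Let $m\geq4$ be even, and let $S\in\R[[y_1,y_2,z]]$ be $z^m/m$ plus terms of higher degree. Suppose that $\tr(a\adj D^2S)=0$ for a symmetric matrix $a$ of real power series with $a(0)=\mathbf 1$. Then there is an $h\in\R[[y_1,y_2]]$ with $h(0)=0$ and $(\nabla S)(y,h(y))=0$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{Thm_Unconditional}(1) and \ref{Thm_Main}(1) assuming the lemmas]
By Proposition \ref{Prop_Structure} and \cite[Theorem 1.3]{HRW}, it suffices to exclude a point $p$ of corank three.

Choose normal coordinates $(t,s)\in\R^{d-3}\times\R^3$ at $\varpi(p)$ with $\im T_p\varpi=\{s=0\}$. Let $(\tau,z)$ be the dual fibre coordinates, translated to vanish at $\iota(p)$. As in \cite[\S5]{HRW}, $(t,z)$ are coordinates on $L$, and there is a generating function $S(t,z)$ with $S(0)=0$, $s=\partial_zS$ and $\tau=-\partial_tS$. Both $M:=\partial_z^2S$ and $\partial_t\partial_zS$ vanish at $p$, and $\Reg=\{\det M\neq0\}$.

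Set $K:=(-\partial_t\partial_zS,\mathbf 1)$, a $3\times d$ matrix. On $\Reg$ the derivative of $(\tau,z)$ with respect to $(t,s)$ is $K^TM^{-1}K-\mathrm{diag}(\partial_t^2S,0)$. Co-closedness therefore reads $\tr(Kg^{-1}K^TM^{-1})=b$, with $b$ smooth near $p$. Multiply by $\det M=\frac13\tr(M\adj M)$ and use the density of $\Reg$ to obtain
\begin{equation}\label{Eq_Local}
\tr(a\adj M)=0\quad\text{with}\quad a:=Kg^{-1}K^T-\tfrac b3M,\quad a(p)=\mathbf 1.
\end{equation}
In particular, $(\tr M)^2\geq\frac12|M|^2$ near $p$. So $\tr M$ has no zero on $\Reg$ near $p$, and it does not change sign by Proposition \ref{Prop_Structure}(2) and (3).

Restrict $S$ to $t=0$. Proposition \ref{Prop_Structure}(1) gives
\begin{equation}\label{Eq_Loj}
|\nabla S(z)|\gtrsim|z|^{1/\beta}.
\end{equation}
Thus $S$ has a leading Taylor term $P\neq0$, of degree $m\geq3$, and $\sigma_2(D^2P)=0$ by \eqref{Eq_Local}. The polynomial $\Delta P$ does not change sign, and it is non-zero because $(\Delta P)^2=|D^2P|^2$. Hence $m$ is even. By Lemma \ref{Lem_Homogeneous}, after rotating $z$ and multiplying $S$ by a constant, Lemma \ref{Lem_Series} applies to the Taylor series of $S$. Its conclusion contradicts \eqref{Eq_Loj}.
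\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Homogeneous}]
If $\det D^2P\equiv0$, then $D^2P$ has rank at most one. Where $\nabla P\neq0$, its image is spanned by $\nabla P$, by Euler's identity. So the direction of $\nabla P$ is locally constant, and the assertion follows.

Suppose that $\det D^2P\not\equiv0$. Set $n:=m-1$, which is odd and at least $3$, and $\gamma:=1+1/n$. Let $\zeta(x)$ be a real local inverse of $\nabla P$ near a generic point of its image, and set $f:=nP\circ\zeta$. Then $\nabla f=\zeta$ and $D^2f=(D^2P)^{-1}$. Thus $f$ is an algebraic function on $\C^3$, all of whose branches satisfy
\begin{equation}\label{Eq_Legendre}
\Delta f=0,\qquad x\cdot\nabla f=\gamma f,\qquad(\nabla P)(\nabla f)=x,\qquad f=nP(\nabla f).
\end{equation}
Here the dot product is complex bilinear. A contradiction is derived in three steps.

\step{1}{$f$ is singular only along null planes.}
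Let $A$ be the union of those irreducible hypersurfaces across whose generic point some branch of $f$ does not extend holomorphically. It is a finite union of cones. Since sets of codimension two are removable, $f$ continues along every path in $\C^3\setminus A$.

Let $\{q=0\}$ be a component of $A$, with $q$ irreducible. Near a generic point of it, decompose a singular branch under the local monodromy as a sum of terms $q^\nu h$. Here the exponents $\nu\in\mathbb Q$ are distinct modulo $\Z$, and $h$ is holomorphic and not divisible by $q$. Each term satisfies the first two equations of \eqref{Eq_Legendre}, and some term has $\nu\notin\N_0$. For such a term,
\begin{equation}\label{Eq_Transport}
0=q^{2-\nu}\Delta(q^\nu h)=\nu(\nu-1)h\,\nabla q\cdot\nabla q+\nu q\,(2\nabla q\cdot\nabla h+h\Delta q)+q^2\Delta h.
\end{equation}
So $\nabla q$ is null along $\{q=0\}$. By projective duality, either $q=x\cdot x$, or $q=v\cdot x$ with $v\cdot v=0$.

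Suppose that $q=x\cdot x$. Then \eqref{Eq_Transport} and $x\cdot\nabla h=(\gamma-2\nu)h$ give $\nu=\gamma+\frac12$. Use $q$ and two further functions $y$ as coordinates, and put $q=w^{2n}$. Then
\[
\nabla f=h_0(w^{2n},y)+w^{n+2}h_1(w^{2n},y)
\]
with $h_0,h_1$ holomorphic and $h_1$ nowhere zero. This function of $(w,y)$ is injective: by \eqref{Eq_Legendre} it determines $(w^{2n},y)$, hence $w^{n+2}$, hence $w$, since $n+2$ and $2n$ are coprime. Yet its $w$--derivative vanishes at $w=0$. This is impossible for an injective holomorphic map between manifolds of equal dimension.

\step{2}{Write $A=\bigcup_{i=1}^N\{\ell_i=0\}$, with $\ell_i=v_i\cdot x$ and $v_i$ null. Then
\[
f=\sum_{i=1}^N\ell_i^{\gamma-J_i}R_i,
\]
where $R_i$ is a homogeneous polynomial of degree $J_i$, not divisible by $\ell_i$, and $v_i\cdot\nabla R_i=0$ on $\{\ell_i=0\}$.}
Since $\gamma\notin\Z$, $N\geq1$. The $v_i$ are distinct points of a smooth conic. So $v_i\cdot v_j\neq0$ for $i\neq j$, and no three of the planes share a line. The complement of planes in general position has abelian fundamental group, generated by the meridians \cite{Hattori}. Hence $f$ is a sum of eigenfunctions of the monodromy. Each is harmonic, is homogeneous of degree $\gamma$, and has the form $R\prod_k\ell_k^{\nu_k}$, with $R$ a polynomial divisible by no $\ell_k$.

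In such a term some $\nu_i$ is not an integer. Suppose that $\nu_j\neq0$. By \eqref{Eq_Transport}, $R\prod_{k\neq j}\ell_k^{\nu_k}$ is constant along the lines in $\{\ell_j=0\}$ with direction $v_j$. If $j\neq i$, then on a generic such line this function has non-integral order at the point $\ell_i=0$, which is absurd. Therefore only $\nu_i$ is non-zero, and the case $j=i$ gives the last assertion.

\step{3}{The real locus.}
Since $f$ is real and no null plane is real, complex conjugation permutes the summands without fixing any. So $N$ is even, and $A$ meets $S^2\subseteq\R^3$ in $N$ points. Let $\Sigma^\circ$ be the surface of germs obtained by continuing $f$ along paths in $S^2\setminus A$. By Step 2 it is a connected covering with group $(\Z/n)^{N/2}$, whose monodromy has order $n$ about each puncture. Its compactification has Euler characteristic $n^{N/2}(2-N+N/n)$.

By \eqref{Eq_Legendre}, $\nabla f$ has no zero on $\Sigma^\circ$, and its value determines both the base point and the germ. Since $\nabla f$ is homogeneous of positive degree, $\nabla f/|\nabla f|\colon\Sigma^\circ\to S^2$ is injective. So $\Sigma^\circ$ has genus zero. As $n\geq3$, this forces $N=2$.

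After a rotation, $f=\Re(w^{\gamma-J}R)$ with $w=x_1+ix_2$, $R=cx_3^J+O(|w|)$ and $c\neq0$. Near the pole $x_3=1$,
\[
\partial_1f+i\partial_2f=(\gamma-J)\,\bar c\,x_3^J\,\bar w^{\gamma-J-1}+O(|w|^{\gamma-J}).
\]
A small circle about the pole, traversed $n$ times, is a simple closed curve in $\Sigma^\circ$. Its image under $\nabla f/|\nabla f|$ is a simple closed curve which winds $|1-nJ|$ times around the $x_3$--axis. Hence $|1-nJ|\leq1$ and $J=0$. Then $f$ is independent of $x_3$, although $D^2f$ is invertible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Series}]
Set $n:=m-1$. Let $h=O(|y|^2)$ be the formal solution of $\partial_z^nS(y,h(y))=0$, and expand
\[
T(y,u):=S(y,u+h(y))=\sum_jT_j(y)u^j.
\]
Then $T_n=0$, and for $j<n$ the order $k_j$ of $T_j$ is at least $m+1-j$. It suffices to show that $T_0=T_1=0$. Suppose not.

\step{1}{The leading-order equation.}
Give $y$ weight $1$, and give $u$ the weight
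\[
w:=\min\Big\{\frac{k_0-1}{n},\ \frac{k_j}{m-j}\ \ (1\leq j\leq m-2)\Big\}\in(1,\infty).
\]
The weight of a series means the least weight of its terms. Then $T-T_0$ has weight $mw$. Let $Q$ be its leading part and $p:=Q_u$. This is a monic polynomial of degree $n$ in $u$, with no $u^{n-1}$--term and with $p(0,u)=u^n$. The series $T_0$ has order at least $nw+1$. Let $Q_0$ be its part of that degree, possibly zero. By the choice of $w$,
\begin{equation}\label{Eq_Nontrivial}
Q_0\neq0\quad\text{or}\quad p\neq u^n.
\end{equation}

In the frame $(\partial_y,\partial_u)$, the matrix $D^2S$ has the blocks $A:=D_y^2T-T_uD^2h$, $B:=\nabla_yT_u$ and $T_{uu}$. This frame is the standard one at the origin, so the equation takes the form
\begin{equation}\label{Eq_Block}
T_{uu}\tr(bA)=|B|^2-\det A+e.
\end{equation}
Here $b$ is a $2\times2$ matrix with $b(0)=\mathbf 1$, and $e$ is a quadratic form in $(A,B)$ whose coefficients vanish at the origin.

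Set $l:=nw-1$. Since $mw-2>l$, up to terms of weight greater than $l$ one has $A=D^2Q_0$ and $B=\nabla_yp$. The series $T_{uu}$ has weight $(n-1)w$. By \eqref{Eq_Block}, $\tr(bA)$ has weight at least $2l-(n-1)w=mw-2$. In particular $\Delta Q_0=0$. Therefore $-\det D^2Q_0=\kappa|y|^{2l}$, where $\kappa=0$ if $Q_0=0$, and otherwise $\kappa>0$ and $l\in\N$.

Set $\nu:=\tr(b(y,0)D^2T_0)$ and $\mu:=-\tr(b(y,0)D^2h)$. Up to terms of weight greater than $mw-2$,
\[
\tr(bA)=\Delta_yQ+\nu(y)+\mu(y)T_u.
\]
So $\nu+\mu T_u$ has weight at least $mw-2$. Its $u^n$--coefficient shows that $\mu$ has order at least $w-2$, and then $\nu$ has order at least $mw-2$. Let $\mu_0$ and $\nu_0$ be the parts of these degrees. The part of \eqref{Eq_Block} of weight $2l$ is the polynomial identity
\begin{equation}\label{Eq_Reduced}
p_u\,(\Delta_yQ+\nu_0+\mu_0p)=|\nabla_yp|^2+\kappa|y|^{2l}.
\end{equation}

Where $p_u\neq0$, solve $p(y,u)=s$ for $u=V(y,s)$ and set $W:=Q(y,V)-sV$. Then $W_s=-V$, $V_s=1/p_u$, and $\Delta_yW=\Delta_yQ-|\nabla_yp|^2/p_u$. Thus \eqref{Eq_Reduced} reads $\Delta_yW+\nu_0+\mu_0s=\kappa|y|^{2l}V_s$. Differentiating in $s$ gives
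\begin{equation}\label{Eq_Grushin}
\Delta_yV+\kappa|y|^{2l}V_{ss}=\mu_0(y).
\end{equation}

\step{2}{The case $\kappa>0$.}
By \eqref{Eq_Reduced}, $p_u$ has no real zero with $y\neq0$. Since $n$ is odd, $V$ is continuous on $\R^2\times\R$, and it is smooth away from the origin. It satisfies \eqref{Eq_Grushin} as a distribution across the origin, because cutting off a box $|y|\leq\epsilon$, $|s|\leq\epsilon^{l+1}$ produces an error $O(\epsilon^{-2}\epsilon^{l+3})$.

The operator in \eqref{Eq_Grushin} is the sum of the squares of $\partial_{y_1}$, $\partial_{y_2}$, and the real and imaginary parts of $\sqrt\kappa\,(y_1+iy_2)^l\partial_s$. The iterated brackets of these vector fields span $\R^3$ at every point, so the operator is hypoelliptic \cite[Theorem 1.1]{Hormander}. Hence $V$ is smooth. But $V(0,s)=s^{1/n}$.

\step{3}{The case $\kappa=0$.}
At a real zero of $p_u$, \eqref{Eq_Reduced} gives $\nabla_yp=0$, and then $p=0$ by weighted homogeneity. So $(y,u)\mapsto(y,p)$ is a proper local diffeomorphism from $\{p>0\}$ to $\R^2\times(0,\infty)$. It has a single sheet over $y=0$, so it is a diffeomorphism. For $s>0$, the function $V_s(\cdot,s)$ is positive and harmonic on $\R^2$, and is therefore constant. Thus $V=s^{1/n}+V_0(y)$ and $p=(u-V_0)^n$. Since $p$ has no $u^{n-1}$--term, $V_0=0$. This contradicts \eqref{Eq_Nontrivial}.
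\end{proof}

\section{Stability with respect to the metric and the periods}

This section proves Theorem \ref{Thm_Unconditional}(2) in a quantitative form.

Fix $(g_0,[\iota])\in\sH(X)$. A Weinstein neighbourhood gives a chart $a\mapsto\iota_a$ of $\Lag(X)$, defined for small closed $1$--forms $a$ on $L$, in which $[\iota_a^*\lambda]=[\iota^*\lambda]+[a]$; see \cite[\S2]{HRW}. The expression $\iota_a^*\Omega_g$ is a non-linear first-order differential operator in $(g,a)$. By Cartan's formula, its derivative in $a$ at a solution is
\[
b\mapsto\rd Hb,\qquad Hb:=\iota_a^*(i_v\Omega_g)\quad\text{with}\quad\iota_a^*(i_v\omega)=b.
\]
On the regular locus $v$ can be chosen vertical, which shows that $H$ is the Hodge star of $\varpi_a^*g$ there; compare \cite[\S4]{HRW}.

\begin{prop}\label{Prop_Stability}
For every $j\in\N$ and $\theta\in(0,1)$ there is a neighbourhood of $(g_0,0)$ in which any two solutions $(g,a)$ and $(g',a')$ satisfy
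\[
\|a'-a\|_{C^j}\lesssim\big(\|g'-g\|_{C^1}+|[a']-[a]|\big)^\theta.
\]
\end{prop}

\begin{proof}
Set $b:=a'-a$, $\epsilon:=\|b\|_{C^0}$ and $\delta:=\|g'-g\|_{C^1}+|[b]|$. Assume that $\epsilon>0$. By Proposition \ref{Prop_Structure}(2) and compactness, there is an $n_0$ such that the $n_0$--jet of $\varpi^*\vol_{g_0}$ has no zero. By Taylor's theorem,
\begin{equation}\label{Eq_Volume}
\int_{B_r(q)}|\varpi_a^*\vol_g|\gtrsim r^{n_0+d}
\end{equation}
for all $q\in L$ and all small $r$, uniformly for $(g,a)$ near $(g_0,0)$. Fix a large $N$ and shrink the neighbourhood so that $\|b\|_{C^N}\leq1$. By interpolation, $\|b\|_{C^i}\lesssim\epsilon^{1-i/N}$ for $i\leq N$.

Orient $L$ by Proposition \ref{Prop_Structure}(3), applied to $\iota_a$, and let $H$ be the operator at $(g,a)$. Then $b\wedge Hb\gtrsim|b|^2\varpi_a^*\vol_g\geq0$ on the regular locus, and by density everywhere. Moreover, $|b|\geq\epsilon/2$ on a ball of radius comparable to $\epsilon^{1/N}$. By \eqref{Eq_Volume},
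\[
\int_Lb\wedge Hb\gtrsim\epsilon^{2+(n_0+d)/N}.
\]
Subtracting the two equations gives $|\rd Hb|\lesssim\delta+\|b\|_{C^1}^2$. Write $b=\eta+\rd u$ with $\|\eta\|_{C^0}\lesssim|[b]|$ and $\|u\|_{C^0}\lesssim\epsilon$. Then
\[
\int_Lb\wedge Hb=\int_L\eta\wedge Hb-\int_Lu\,\rd Hb\lesssim\epsilon\delta+\epsilon^{3-2/N}.
\]
If $N>n_0+d+2$ and $\epsilon$ is small, the last term can be absorbed, so $\epsilon^{1+(n_0+d)/N}\lesssim\delta$. Together with $\|b\|_{C^j}\lesssim\epsilon^{1-j/N}$, this is the assertion once $N$ is large enough.
\end{proof}

\section{Transverse sums}

\begin{proof}[Proof of Theorem \ref{Thm_Sums}]
Transversality means that, at each point of $L$, the annihilators of the spaces $\im T\varpi_i$ are linearly independent. The kernel of $T\varpi$ is $\bigoplus_i\ker T\varpi_i$, and $T\iota_i$ maps the $i$--th summand isomorphically onto the $i$--th annihilator. So $\iota$ is an immersion of the stated corank. The forms $\lambda$ and $\Lambda_g$ are horizontal and linear on the fibres. Hence
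\[
\iota^*\lambda=\sum_iq_i^*\iota_i^*\lambda\quad\text{and}\quad\iota^*\Lambda_g=\sum_iq_i^*\iota_i^*\Lambda_g.
\]
Both are closed, so $\iota$ is harmonic.

Choose a linear right inverse $c\mapsto(c_i)$ of $\bigoplus_iH^1(L_i;\R)\to H^1(L;\R)$. By \cite[Theorem 1.3]{HRW}, each $\iota_i$ extends to a smooth tame family of immersions $\iota_i(g',c_i)$, harmonic with respect to $g'$ and with periods $[\iota_i^*\lambda]+c_i$. Transversality is an open condition, so the sum of these is a harmonic multi-valued $1$--form $[\iota_{a(g',c)}]$ with $[a(g',c)]=c$. Both the parametrisation of the fibre product by $L$ and the passage to the chart are obtained by composing maps and inverting diffeomorphisms. Therefore $a$ is a smooth tame map \cite[Part II, \S2.3]{Hamilton}.

By Proposition \ref{Prop_Stability}, there are no other solutions nearby. With respect to a tame splitting of the closed $1$--forms as $H^1(L;\R)\oplus\rd\Omega^0(L)$, the set $\sH(X)$ is thus locally the graph of a smooth tame map $\Met(X)\times H^1(L;\R)\to\rd\Omega^0(L)$.
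\end{proof}

\section{An obstructed example of corank four}

This section proves Theorem \ref{Thm_Main}(2). The example is a transverse sum of two two-valued forms, perturbed by a form which changes sign around both branching loci. Three ingredients are borrowed. The use of $\Z/3$ symmetry to remove the leading singular term goes back to He \cite{HeZ3}. Torus sums of two-valued forms appear in dimension three in \cite{HeParker}. The free action of $(\Z/3)^2$ on a product of curves is one studied by Bauer and Catanese \cite{BC}.

\begin{proof}[Proof of Theorem \ref{Thm_Main}(2)]
The proof has five steps. Assume that $d=4$ until the last paragraph.

\step{1}{Construction of a transverse sum $\iota_0$.}
Let $q_0$ be a quadratic differential on $\C P^1$ with simple poles at four real points $z_1<\dots<z_4$ and no other poles or zeros. The flat surface it defines is the double of a rectangle. After scaling $q_0$ by a constant, there is a flat annulus separating $z_1,z_2$ from $z_3,z_4$ on which $q_0=(\rd x+i\rd y)^2$, with $x$ periodic.

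Let $G:=(\Z/3)^2$, with basis $e_1,e_2$. Let $\Sigma\to\C P^1$ be the $G$--cover with monodromies $e_1,e_2,-e_1,-e_2$ about $z_1,\dots,z_4$. The pullback $q$ of $q_0$ is holomorphic, with simple zeros at the ramification points. The annulus lifts to three cylinders, and their stabiliser $K=\langle e_1+e_2\rangle$ acts on each by translation in $x$. Near each zero choose a coordinate $\zeta$ with $\sqrt q=\rd\zeta^{3/2}$. Give $\Sigma$ a smooth $G$--invariant conformal metric which equals $|q|$ on the cylinders and $|\rd\zeta|^2$ near the zeros.

The spectral curve $\tilde\Sigma:=\{\xi^2=q\}\subseteq T^*\Sigma$ is smooth and connected, and taking real parts makes it a harmonic two-valued form. Near a ramification point it has a coordinate $u$ with $u^2=\zeta$, which the stabiliser in $G$ multiplies by the cube roots of unity. The quotient $\tilde\Sigma/G$ is an elliptic curve, so $H^1(\tilde\Sigma;\R)^G$ is spanned by $\Re\sqrt q$ and $\Im\sqrt q$.

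The product $\Sigma\times\Sigma$ contains nine products of cylinders $T^2\times I^2$, with coordinates $(x_1,x_2;y_1,y_2)$. Let $F$ be the square $I^2$ with a handle attached in its interior, and give it a metric which is unchanged near $\partial F$. Replace each $T^2\times I^2$ by the Riemannian product $T^2\times F$. The result is a manifold $\hat X$ with an isometric action of $G\times G$. The same operation on the $36$ corresponding pieces of $\tilde\Sigma\times\tilde\Sigma$ produces $\hat L$. On these pieces the product immersion is the graph of $\pm\rd x_1\pm\rd x_2$, which is parallel on $T^2\times F$. So it defines a harmonic multi-valued $1$--form $\hat L\to T^*\hat X$.

Define $\tau\in\operatorname{Aut}(G)$ by $\tau e_1=e_1+e_2$ and $\tau e_2=e_1-e_2$, and set $D:=\{(\tau k,k):k\in G\}$. Only elements of $\langle e_1\rangle\cup\langle e_2\rangle$ have fixed points on $\Sigma$, so $D$ acts freely on $\Sigma\times\Sigma$. Since $\tau K\cap K=0$, it permutes the nine pieces simply transitively. Set $X:=\hat X/D$ and $L:=\hat L/D$, and denote by $g$ and $\iota_0$ the induced metric and immersion.

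The immersion $\iota_0$ is the transverse sum of two two-valued forms, and $(\Z/2)^2$ acts on $L$ by deck transformations. The corank is at most two except at finitely many points. Near those the metric is flat, and
\[
\varpi(u,v)=(\zeta_1,\zeta_2)=(u^2,v^2),\qquad\iota_0^*\lambda=\rd\Re(u^3+v^3).
\]

\step{2}{Every class in $H^1(L;\R)$ lifts to a $G\times G$--invariant class on $\hat L$.}
Call a closed form on a piece $T^2\times F$ a \emph{handle form} if it is pulled back from a compactly supported form on the interior of $F$. Any closed $1$--form on $\hat L$, after subtracting handle forms and an exact form, has constant coefficients in $\rd x_1,\rd x_2$ on each piece. It then comes from $\tilde\Sigma\times\tilde\Sigma$. This gives an equivariant surjection
\[
H^1(\tilde\Sigma)\oplus H^1(\tilde\Sigma)\oplus H^1_c(F)^{\oplus36}\to H^1(\hat L).
\]
On the left, $D$ and $G\times G$ have the same invariants, because $D$ maps onto both factors of $G\times G$ and has the same orbits on the set of pieces.

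Hence every $c\in H^1(L;\R)$ lifts to the class of a $G\times G$--invariant closed form $\eta_c$ which, outside the pieces, is the real part of a linear combination of the two pullbacks of $\sqrt q$.

\step{3}{For every small $c\in H^1(L;\R)$ there is a harmonic $\iota^c$ with projection $\varpi$ and periods $[\iota_0^*\lambda]+c$, depending affinely on $c$.}
The singular metric $\varpi^*g$ on $\hat L$ is locally either smooth or a product of surfaces with cone points. It therefore satisfies a Poincar\'e inequality. So there is a unique weakly harmonic form $\vartheta_c=\eta_c+\rd f$ with $f\in W^{1,2}$. It is linear in $c$, and $f$ can be taken to be $G\times G$--invariant. The function $f$ is smooth on the regular locus and harmonic outside the pieces.

To see that $f$ is smooth everywhere, cut it off inside the pieces. This gives a function $f'$ on $\tilde\Sigma\times\tilde\Sigma$ whose Laplacian is smooth and compactly supported in the regular locus. The metric on $\tilde\Sigma$ is $\varrho\tilde g$, with $\tilde g$ a smooth metric and $\varrho\geq0$ smooth. Its $L^2$--normalised eigenfunctions satisfy $\Delta_{\tilde g}\phi_i=-\mu_i\varrho\phi_i$. By comparison with $\tilde g$, the $\mu_i$ grow at least linearly. By elliptic regularity, each $C^j$ norm of $\phi_i$ is polynomially bounded in $\mu_i$. Repeated integration by parts shows that the coefficients of $f'$ in the basis $\phi_i\otimes\phi_k$ decay faster than any power of $\mu_i+\mu_k$. Hence $f'$ is smooth, and so is its Laplacian along either factor.

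Near a ramification divisor $\{u=0\}$, harmonicity now says that $\partial_u\partial_{\bar u}f$ is $|u|^2$ times a smooth function. So the Taylor series of $f$ along this divisor contains no term $u\bar u^k$ with $k\geq1$. It contains no term $u$ either, by $\Z/3$--invariance. The Taylor series of $\partial_uf$ is thus divisible by $u$. By Borel's lemma, and since flat functions are divisible by $u$, the function $\partial_{\zeta_1}f=\partial_uf/2u$ is smooth. The same argument applies to the second factor.

Therefore $\vartheta_c$ is induced by a smooth section $\hat\vartheta_c$ of $\varpi^*T^*X$ over $L$. Set $\iota^c:=\iota_0+\hat\vartheta_c$. For small $c$ this is an immersion. It is harmonic on the regular locus, hence everywhere.

\step{4}{An infinitesimal obstruction.}
Put the same non-exact handle form on the four pieces of $L$, with signs chosen so that the result is odd under both generators of $(\Z/2)^2$. Let $c_0\neq0$ be a small multiple of its class, and set $\iota:=\iota^{c_0}$. Near a point $p$ of corank four,
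\[
\iota^*\lambda=\rd\Psi,\qquad\Psi=\Re(u^3+v^3)+f,
\]
with $f$ odd in $u$ and odd in $v$.

The Taylor series of $f$ at $p$ is non-zero. Indeed, $f$ is harmonic on a metric cone with vertex $p$, so its coefficients in the eigenfunctions of the link solve Euler equations in the radius. If $f$ were flat at $p$, they would all vanish. Unique continuation on the connected regular locus would then give $\vartheta_{c_0}=0$.

Expand in the monomials $\zeta_1^a\zeta_2^b\bar\zeta_1^{a'}\bar\zeta_2^{b'}$ with exponents in $\frac12\Z$. Define the \emph{type} of such a monomial as $(a+b,\,a-a',\,b-b',\,a\bmod\Z)$. Within a type, monomials are indexed by $a$. For $N\in\N$, the operators
\[
\Box:=\partial_{\zeta_1}\partial_{\bar\zeta_1}+\partial_{\zeta_2}\partial_{\bar\zeta_2}\quad\text{and}\quad\dot\Box:=\bar\zeta_1^N\bar\zeta_2^N\partial_{\zeta_1}\partial_{\zeta_2}
\]
each shift types by a fixed amount.

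After replacing $\zeta_1$ or $\zeta_2$ by its conjugate if necessary, $f$ has a non-zero component $\sum_af_a\mathsf Y_a$ of a single type, with $a,b\in\frac12+\N_0$ and $a',b'\in\N_0$. Set $n:=a+b$. The equation $\Box f=0$ reads
\[
(a+1)(a'+1)f_{a+1}+bb'f_a=0,
\]
where $b,a',b'$ are the exponents of $\mathsf Y_a$. So, up to a common complex factor, the $f_a$ are real and alternate in sign.

One has $\dot\Box\mathsf Y_a=ab\,\mathsf Z_{a-1}$, where $\mathsf Z_{-1/2},\dots,\mathsf Z_{n-3/2}$ are monomials of a single type. The only monomials with non-negative exponents which $\Box$ can send into this type are certain $\mathsf W_{1/2},\dots,\mathsf W_{n-3/2}$. Fix $N$ so large that all exponents of these are positive. Then $\Box\mathsf W_a$ is a combination of $\mathsf Z_{a-1}$ and $\mathsf Z_a$ with positive coefficients. Hence there is a linear functional $\Phi$ which takes non-zero values of alternating sign on $\mathsf Z_{-1/2},\dots,\mathsf Z_{n-3/2}$, vanishes on all other monomials, and annihilates $\Box\,\C[[u,\bar u,v,\bar v]]$. Since both sequences of signs alternate,
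\[
\Phi(\dot\Box\Psi)=\sum_aab\,f_a\,\Phi(\mathsf Z_{a-1})\neq0.
\]

Apply $\Phi$ to a smooth $4$--form on $L$ by dividing it by $\varpi^*\vol_g$ and expanding at $p$. This functional depends only on a finite jet, of order $j$ say. It annihilates $\rd H\eta$ for every closed $\eta$, because $\rd H\rd\psi=4(\Box\psi)\,\varpi^*\vol_g$ near $p$.

In dimension at least three, $g\mapsto h:=g^{-1}\otimes\vol_g$ is a diffeomorphism onto the positive definite symmetric tensor densities, and $\Omega_g$ is linear in $h$. Let $\dot h$ be the real or the imaginary part of
\[
\tfrac12\,\bar\zeta_1^N\bar\zeta_2^N\,(\partial_{\zeta_1}\otimes\partial_{\zeta_2}+\partial_{\zeta_2}\otimes\partial_{\zeta_1})\otimes\vol_g,
\]
cut off away from $\varpi(p)$. Let $g_s$ correspond to $h+s\dot h$, so that $\Omega_{g_s}=\Omega_g+s\dot\Omega$. Near $p$, $\iota^*\dot\Omega$ is the real or the imaginary part of $(\dot\Box\Psi)\,\varpi^*\vol_g$. For one of the two choices, therefore,
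\begin{equation}\label{Eq_Obstruction}
\Phi(\iota^*\dot\Omega)\neq0.
\end{equation}

\step{5}{Non-existence.}
Work in a chart centred at $\iota$. For $c$ near $c_0$, write $\iota^c\circ\phi_c=\iota_{a(c)}$, where the diffeomorphism $\phi_c$ and the closed form $a(c)$ depend continuously on $c$. Then $[a(c)]=c-c_0$. The operator $H$ depends only on the metric and the projection. So $\Phi_c:=\Phi\circ(\phi_c^{-1})^*$ annihilates the image of the linearisation at $(g,a(c))$. By \eqref{Eq_Obstruction}, $\Phi_c(\iota_{a(c)}^*\dot\Omega)=\Phi((\iota^c)^*\dot\Omega)$ is bounded away from zero for $c$ near $c_0$.

Suppose that $(g_s,a)$ is a solution in a sufficiently small neighbourhood of $(g,0)$, and set $c:=c_0+[a]$. Proposition \ref{Prop_Stability}, with $\theta=\frac23$, gives $\|a-a(c)\|_{C^{j+1}}\lesssim|s|^{2/3}$. Expanding the equation about $(g,a(c))$,
\[
0=\Phi_c(\iota_a^*\Omega_{g_s})=s\,\Phi((\iota^c)^*\dot\Omega)+O(|s|^{4/3}),
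\]
uniformly in $c$. For small $s$, this forces $s=0$.

For $d>4$, multiply $X$ and $L$ by a flat torus $T^{d-4}$ and extend $\iota$ by its zero section. The additional periods are realised by parallel forms, so Step 3 still holds. Extend $\dot h$ by zero in the torus directions, and compose $\Phi$ with the average over the torus. Averaging annihilates the Laplacian of the torus, so Steps 4 and 5 are unchanged.
\end{proof}

\begin{remark}\label{Rmk_Sum}
The class $c_0$ can be taken arbitrarily small, and the unobstructed points form an open subset of $\sH(X)$. The transverse sum $\iota_0$ is therefore not unobstructed.
\end{remark}

\end{document}
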